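\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}

\title{A short proof of non-looseness for boundaries of Legendrian ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Onaran proved that if a Legendrian graph has the Tight Reattachment Property, then the transverse boundary of its ribbon is non-loose. We give a short proof that uses no open books. It consists of cutting the tight manifold along two parallel copies of the ribbon and regluing crosswise. The argument needs only that the exterior of the graph embed in some closed tight manifold.
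\end{abstract}

\maketitle

\section{Introduction}

Boundaries of Legendrian ribbons are the contact geometric counterpart of strongly quasipositive links. This was shown for the standard $S^3$ by Baader and Ishikawa \cite{BI} and for other closed contact $3$-manifolds by Hayden \cite{Hay}.

Recall that a graph $\Lambda$ in a contact $3$-manifold $(M,\xi)$ is {\em Legendrian} if its edges are tangent to $\xi$. A {\em ribbon} $R(\Lambda)$ is a compact surface containing $\Lambda$ whose tangencies with $\xi$ occur along $\Lambda$ and whose characteristic foliation retracts it onto $\Lambda$. Its boundary is a transverse link. When $\xi$ is overtwisted, every null-homologous link type arises in this way \cite{BCV}, so the links of interest are those with tight complement.

\medskip
As in \cite{BO}, call a subset of $(M,\xi)$ {\em non-loose} if its complement is tight, whether or not $\xi$ is overtwisted. If $\bdry R(\Lambda)$ is non-loose, then so is $\Lambda$. Baker and Onaran ask about the converse.

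\begin{question}[{\cite[Question 1.2]{BO}}]\label{ques}
Does the ribbon of a non-loose Legendrian graph always have non-loose boundary?
\end{question}

They point out that the answer is yes, by convex decomposition theory \cite{HKM}, if the exterior of the graph is universally tight. Their main theorem gives a second sufficient condition.

\subsection{The Tight Reattachment Property}

Thicken $R(\Lambda)$ to a closed handlebody $N(\Lambda)$ whose convex boundary is divided by $\bdry R(\Lambda)$ into two copies of the ribbon. A {\em reattachment along $\Lambda$} is formed by deleting the interior of $N(\Lambda)$ and gluing these two copies to each other by an orientation preserving diffeomorphism of the ribbon that is the identity near its boundary. The graph has the {\em Tight Reattachment Property}, or TRP, if some reattachment is tight. When $M$ is closed, every reattachment is a closed contact manifold containing $M\setminus N(\Lambda)$. This is the only feature of reattachments that we use.

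\begin{maintheorem}
Let $\Lambda$ be a Legendrian graph in a contact $3$-manifold $(M,\xi)$. If $M\setminus N(\Lambda)$ has a contact embedding into a closed tight contact $3$-manifold, then $\bdry R(\Lambda)$ is non-loose. In particular, if $M$ is closed and $\Lambda$ has the TRP, then $\bdry R(\Lambda)$ is non-loose.
\end{maintheorem}

For connected $\Lambda$, the last sentence is the main theorem of Baker and Onaran \cite[Theorem 2.6]{BO}.

The idea is as follows. The closed tight manifold $Y$ contains two copies of the ribbon, one just above $N(\Lambda)$ and one just below. Cut $Y$ along both and reglue crosswise. This closes the gap left by $N(\Lambda)$, so an overtwisted disk in $M\setminus\bdry R(\Lambda)$ would reappear in the new manifold. But the new manifold is tight: regluing along the disks at the vertices is a connected sum operation, and each edge then contributes one Legendrian surgery.

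\subsection{Relation to earlier work}

The proof in \cite{BO} places $\Lambda$ in a page of a supporting open book and factors the monodromy. It starts from the non-looseness of the binding of an auxiliary open book \cite{EVV} and carries that link through a Murasugi sum, a connected sum, and the surgeries of Baldwin \cite{Bal}. Since Wand's theorem on Legendrian surgery \cite{Wan} applies to closed manifolds, it also caps off the link complement with a universally tight piece, using \cite{Etn13} and Colin's theorem on gluing along tori \cite{Col99}.

We keep the overall plan of Baker and Onaran, which is to embed the link exterior in a closed manifold that is tight by the connected sum theorem and Wand's theorem. None of the other ingredients is needed, and our manifold is closed from the start.

The regluing itself is not new. It is a branched cover description of Avdek's Liouville connect sum \cite{Avd}, which generalizes the constructions of \cite{Bal,BEVHM}. We derive its surgery description directly by the Montesinos trick \cite{Mon}, whose contact version for braids in $S^3$ is due to Plamenevskaya \cite[Theorem 4]{Pla}. What we add is the observation that the sum of $Y$ {\em with itself}, along the two sides of the ribbon, already contains the link exterior.

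\section{Legendrian ribbons and non-looseness}

Contact structures are positive and cooriented. Graphs are finite and have a vertex on each component. See \cite{Gei} for background. We use two theorems about tightness, both of which the proof in \cite{BO} also relies on.

\begin{theorem}[Colin \cite{Col97}; see also \cite{Hon02}]\label{thm:colin}
A closed contact $3$-manifold is tight if it contains finitely many disjoint convex spheres, separating or not, whose union has tight complement.
\end{theorem}

\begin{theorem}[Wand \cite{Wan}]\label{thm:wand}
Legendrian surgery, that is, contact $(-1)$-surgery, on a closed tight contact $3$-manifold yields a tight contact manifold.
\end{theorem}

We also use three standard facts.
\begin{enumerate}
\item[(F1)] Let $\Sigma$ be a closed oriented surface and $\Gamma\subset\Sigma$ a multicurve transverse to the characteristic foliation. Suppose that on $\Sigma$ cut open along $\Gamma$, the foliation is spanned by a vector field that expands an area form and points out along the boundary. Then $\Sigma$ is convex with dividing set $\Gamma$. See \cite{Gir} or \cite[Proposition 5]{DG}.
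\item[(F2)] A Legendrian knot $m$ in a convex surface with dividing set $\Gamma$ has contact framing $-\frac12|m\cap\Gamma|$ relative to the surface framing. See \cite[Section 3]{Hon00}.
\item[(F3)] Contact $(+1)$-surgery replaces a standard neighborhood of a Legendrian knot by a tight solid torus whose meridian is the contact framing plus one. It is undone by a Legendrian surgery. See \cite[Propositions 7 and 8]{DG}.
\end{enumerate}

\subsection{Ribbons, slabs, and cocores}

We first fix the usual coordinates near a ribbon $R=R(\Lambda)$, oriented to agree with $\xi$ along $\Lambda$. Choose a contact form $\alpha$ so that $\beta=\alpha|_R$ has $d\beta>0$. (Any contact form works near $\Lambda$, and pulling $\beta$ back by the characteristic flow only multiplies it by a positive function.) The vector field $Z$ defined by $\iota_Z d\beta=\beta$ directs the characteristic foliation and points out along $\bdry R$. Its flow $\varphi_t$, defined on $R$ for $t\le 0$, contracts $R$ onto $\Lambda$, and
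\begin{equation}\label{eq:flow}
\varphi_t^*\beta=e^t\beta,\qquad \beta(Z)=0.
\end{equation}
For small $\epsilon$, the Reeb flow sweeps out a {\em slab} $R\times[-\epsilon,\epsilon]$ on which $\alpha=dz+\beta$. These coordinates extend slightly beyond the slab. The handlebody $N(\Lambda)$ is such a slab with its corners rounded.

\begin{lemma}\label{lem:ribbon}
\leavevmode
\begin{enumerate}
\item[(a)] A contact isotopy of $M$ carries $N(\Lambda)$ into any given neighborhood of $\Lambda$.
\item[(b)] After a perturbation of $R$ that fixes $\Lambda$ and moves $\bdry R$ by a transverse isotopy, the band around each edge $e$ has a Legendrian cocore $a_e$. Near $a_e$ there are coordinates on $R$ with
\[a_e=\{x=0\},\qquad Z=-cx\,\bdry_x+(1+c)y\,\bdry_y,\qquad c>0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The backward flow of the contact vector field $z\bdry_z+Z$ contracts the slab onto $\Lambda$. Extend this field to $M$ by cutting off its Hamiltonian outside the slab.

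(b) Since $\beta$ vanishes along $e$ and $d\beta>0$, near an interior point of $e$ there are coordinates with $e=\{y=0\}$ and $\beta=-y\,dx$. The flow of $Z=y\bdry_y$ extends them across the band. Replace $R$ by the graph of $f=-cxy\,\chi(x)$, where $\chi$ is a bump function equal to $1$ near $0$ and $c>0$ is small. This replaces $\beta$ by $\beta+df$, which is $-(1+c)y\,dx-cx\,dy$ near $x=0$.
\end{proof}

From now on $R$ denotes the perturbed surface. We still have $d\beta>0$ and $Z$ pointing outward, so $R$ has slabs and satisfies \eqref{eq:flow}. Transverse isotopies extend to contact isotopies, so the perturbation does not affect whether $\bdry R$ is non-loose.

\subsection{Crosswise regluing}\label{sec:regluing}

Let $U$ be an open neighborhood of $R$ within the slab coordinates. Let $j_+,j_-\colon U\to Y$ be contact embeddings with disjoint images into a closed contact $3$-manifold. Let $F\subset R$ be a compact subsurface with $Z$ pointing out along $\bdry F$, and write $F_\pm=j_\pm(F)$.

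\begin{defn}
Remove $\bdry F_+\cup\bdry F_-$ from $Y$, cut along the interiors of $F_+$ and $F_-$, and use $j_\pm$ to glue the upper side of each cut to the lower side of the other. This turns the two copies of $U\setminus\bdry F$ into a double cover of $U\setminus \bdry F$, with the pulled back contact structure. Complete it to a double cover of $U$ branched along $\bdry F$. The resulting closed manifold $Y(F)$ is the {\em crosswise regluing of $Y$ along $F$}.
\end{defn}

As for any cover branched along a transverse link \cite{Gon}, the contact structure extends over the branch locus. Explicitly, the flow of $Z$ gives coordinates near $\bdry F$ with $\beta=r\,d\theta$ and $F=\{r\le1\}$. Put $u=1-1/r$ and $\vartheta=\theta+z-uz/2$, and write $(z,u)=(\rho\cos\phi,\rho\sin\phi)$. Then
\[\alpha/r=d\vartheta+\tfrac12\rho^2\,d\phi.\]
Upstairs, take $(\vartheta,\rho,\tilde\phi)$ with $\phi=2\tilde\phi$ as cylindrical coordinates. The form lifts to the smooth contact form $d\vartheta+\rho^2d\tilde\phi$. The half-plane $F$ lifts to a plane through the axis, and its leaves lift to lines crossing the axis. This construction is local along $\bdry F$. Hence changing $F$ in the interior of a ball in $U$ changes the contact manifold $Y(F)$ only over that ball.

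The preimage $\Sigma(F)$ of $F$ is thus a smooth closed surface, the double of $F$. Applying (F1) to $Z$ on both halves shows that $\Sigma(F)$ is convex and is divided by the branch locus. By construction,
\begin{equation}\label{eq:complement}
Y(F)\setminus\Sigma(F)=Y\setminus(F_+\cup F_-).
\end{equation}

\subsection{Proof of main theorem}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Legendrian graph in a contact $3$-manifold $(M,\xi)$. If $M\setminus N(\Lambda)$ has a contact embedding into a closed tight contact $3$-manifold, then $\bdry R(\Lambda)$ is non-loose. In particular, if $M$ is closed and $\Lambda$ has the TRP, then $\bdry R(\Lambda)$ is non-loose.
\end{theorem}

\begin{proof}
An overtwisted disk in $M\setminus\bdry R$ would miss $W=\bdry R\times[-2\epsilon,2\epsilon]$ for small $\epsilon$. So it suffices to show that $M\setminus W$ is tight for all small $\epsilon$.

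By Lemma~\ref{lem:ribbon}(a), there is a compact set $N\subset \mathring R\times(-\epsilon,\epsilon)$ such that $M\setminus N$ embeds in a closed tight manifold $Y$. Regard $M\setminus N$ as a subset of $Y$. For a thin neighborhood $U$ of $R$, the translations $j_\pm(p,z)=(p,z\pm\epsilon)$ are contact embeddings of $U$ into $M\setminus N\subset Y$ with disjoint images. By Theorem~\ref{thm:regluing} below, $Y(R)$ is tight.

Let $X$ be obtained from $M\setminus W$ by deleting $\mathring R\times(-\epsilon,\epsilon)$ and identifying $(p,\epsilon)$ with $(p,-\epsilon)$. This glues the upper side of $R_+$ to the lower side of $R_-$. So $X$ is an open subset of $Y(R)$, and it is tight.

It remains to embed $M\setminus W$ in $X$. The two differ only in that the piece $\mathring R\times[-2\epsilon,2\epsilon]$ of $M\setminus W$ has become a copy of $\mathring R\times[-\epsilon,\epsilon]$, still with the form $dz+\beta$. Choose a diffeomorphism $g\colon[-2\epsilon,2\epsilon]\to[-\epsilon,\epsilon]$ with $0<g'\le1$ everywhere and $g'=1$ near the endpoints. Map the thick piece into the thin one by the standard rescaling
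\[G(p,z)=\bigl(\varphi_{\log g'(z)}(p),\,g(z)\bigr).\]
This is a well defined embedding since $\log g'\le0$, and \eqref{eq:flow} gives $G^*(dz+\beta)=g'(z)\,(dz+\beta)$. Near the top and bottom faces $G$ is a translation in $z$. So it extends by the identity to a contact embedding $M\setminus W\to X$, and $M\setminus W$ is tight.

If $M$ is closed and $\Lambda$ has the TRP, then a tight reattachment serves as $Y$.
\end{proof}

\begin{theorem}\label{thm:regluing}
In the setting of Section~\ref{sec:regluing}, if $Y$ is tight, then $Y(R)$ is tight.
\end{theorem}

\begin{proof}
For each edge $e$, the preimage of the cocore $a_e$ is a Legendrian knot $m_e\subset\Sigma(R)$ that meets the dividing set twice. By (F2), its surface framing is its contact framing plus one. Choose disjoint standard neighborhoods $V_e\subset Y(R)$ of these knots. Then, in the coordinates $(x,y,z)$, choose a box $B_e\subset U$ around $a_e$, so thin that its preimage lies in the interior of $V_e$ and $\bdry R$ crosses it in two arcs transverse to the planes $x=\mathrm{const}$.

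Form $R'$ from $R$ by removing a much thinner strip $\{|x|<\delta\}$ around each $a_e$ and rounding corners, all in the interior of $B_e$. Then $R'$ is a union of disks, one for each vertex. By Lemma~\ref{lem:ribbon}(b), $Z$ points out along $\bdry R'$, so $Y(R')$ is defined. The surface $\Sigma(R')$ is a union of convex spheres, and by \eqref{eq:complement} its complement is a subset of $Y$. Hence $Y(R')$ is tight by Theorem~\ref{thm:colin}.

The contact manifolds $Y(R)$ and $Y(R')$ agree except over the boxes. To compare them over $B_e$, consider the disk $\Delta=B_e\cap\{x=0\}$.
\begin{itemize}
\item The disk $\Delta$ crosses $R$ along $a_e$ and meets $\bdry R$ twice. So in $Y(R)$ it lifts to an annulus that crosses $\Sigma(R)$ along its core $m_e$. The box lifts to a thickening of this annulus, which is a tubular neighborhood of $m_e$. Each lift of $\bdry\Delta$ is a longitude giving the surface framing.
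\item The disk $\Delta$ misses $R'$ and cuts $B_e$ into two balls, each containing one unknotted arc of $\bdry R'$. So in $Y(R')$ the box lifts to two balls glued along the two lifts of $\Delta$. This is a solid torus in which each lift of $\bdry\Delta$ is a meridian.
\end{itemize}
Thus $Y(R')$ is obtained from $Y(R)$ by replacing each $V_e$ with a solid torus whose meridian is the surface framing of $m_e$. These solid tori are tight because they lie in $Y(R')$. In other words, $Y(R')$ is the contact $(+1)$-surgery on the link $\bigcup_e m_e$. By (F3), $Y(R)$ is obtained from the closed tight manifold $Y(R')$ by Legendrian surgeries. It is tight by Theorem~\ref{thm:wand}.
\end{proof}

\begin{remark}
One could instead work with the Liouville connect sum and obtain the surgeries from the Weinstein cobordism of \cite[Theorem 1.8]{Avd}. Either way the proof needs $Y$ to be closed, since Legendrian surgery can destroy tightness on a manifold with boundary \cite{Hon02}. So it does not settle Question~\ref{ques} in general.
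\end{remark}

\section{Examples}

We close with two illustrations of Theorem~\ref{thm:main}.

\subsection{Bindings of open books}

A page of a supporting open book may be taken to be a ribbon $R(\Lambda)$; see \cite{Etn06}. The exterior of $\Lambda$ is then a standard thickening of another page. It does not depend on the monodromy, so it embeds in the tight connected sum of copies of $S^1\times S^2$ given by the trivial monodromy. Hence the binding is non-loose. This fact from \cite{EVV}, an input to the proof in \cite{BO}, is here a special case.

\subsection{Knots without the TRP}

The hypothesis of Theorem~\ref{thm:main} is strictly weaker than the TRP. Let $S$ be a closed surface of genus two. Give $Y=S\times S^1$ an $S^1$-invariant contact structure whose dividing set is four parallel essential separating curves. It is tight, since its cover $S\times\mathbb R$ is tight by Giroux's criterion \cite[Section 3]{Hon00}. Over an annulus containing the dividing curves we may take it to be $\ker(\cos s\,dt+\sin s\,d\theta)$ with $\pi/4\le s\le 15\pi/4$.

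Perturb the torus $s=7\pi/2$ to be convex with two dividing curves. Keep the side containing the layer $\pi/2\le s\le5\pi/2$, and fill it with a standard neighborhood of a Legendrian knot $L$. The exterior of $L$ lies in $Y$, so Theorem~\ref{thm:main} applies. However, the layer is a full Giroux torsion layer parallel to the boundary. As observed in \cite[Remark 1.7]{BO}, this makes every reattachment along $L$ overtwisted.

\end{document}
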